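# A lossless ℓ^p Haagerup inequality for hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a hyperbolic group with any word length, and let $1<p<2$. We prove that for every function $f$ supported on a sphere, the norm of convolution by $f$ on $\ell^p\Gamma$ is comparable to $\|f\|_p$, with constants independent of the radius. Nica proved this when $f$ is constant on the sphere. As consequences, we prove Nica's conjecture that the optimal degree in property $\mathrm{RD}_p$ is $1-1/p$, and we show that every subset of a sphere has optimal expansion up to a constant.

## 1. Introduction

Let $\Gamma$ be a hyperbolic group with a finite symmetric generating set $\mathcal A$. Write $|x|$ for the word length, and $S(n)$, $B(n)$ for the sphere and the ball of radius $n$. Put $\lambda(f)g=f*g$, and put $\lambda_A=|A|^{-1}\lambda(1_A)$ for a finite non-empty set $A$. Throughout, $1<p<2$ and $1/p+1/p'=1$.

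### Previous results

For $f$ supported in $S(n)$, Haagerup's inequality states that
$$\|\lambda(f)\|_{2\to2}\le C(n+1)\|f\|_2 .$$
It is due to Haagerup [Ha] for free groups, and to Jolissaint and de la Harpe [Jo, dlH] for hyperbolic groups. The factor $n+1$ is necessary when $\Gamma$ is non-elementary [Co, N17].

Interpolation with $p=1$ (compare Liao–Yu [LY, Theorem 4.4]) gives
$$\|\lambda(f)\|_{p\to p}\le C(n+1)^{2/p'}\|f\|_p$$
for $f$ supported in $S(n)$. For $f$ supported in $B(n)$ it gives the exponent $3/p'$. To my knowledge, these were the best bounds for general $f$.

Sharp bounds were known for radial functions. Extending Pytlik's result for free groups [Py], Nica [N24, Theorems 2.4 and 2.5] proved for non-elementary $\Gamma$ that
$$\|\lambda_{S(n)}\|_{p\to p}\asymp |S(n)|^{-1/p'},\qquad |S(n)X|\ge c\,|S(n)|\,|X|\quad\text{for all finite }X.$$
He deduced that $\|\lambda(f)\|_{p\to p}\le C(n+1)^{1/p'}\|f\|_p$ for radial $f$ supported in $B(n)$. He conjectured that this holds for all $f$ supported in $B(n)$ [N24, Remark 8.3]. Fujiwara and Nevo [FN] later proved the weak type $(1,1)$ maximal inequality for ball averages, which is again a result about radial operators.

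### New results

**Theorem 1.** *For $1<p<2$ there is a constant $C_p=C_p(\Gamma,\mathcal A)$ such that, for every $n$ and every $f:\Gamma\to\mathbb C$ supported in $S(n)$,*
$$\|f\|_p\le\|\lambda(f)\|_{p\to p}\le C_p\|f\|_p .$$

The lower bound is trivial. As recalled above, the upper bound fails at $p=2$ in every non-elementary hyperbolic group. Nica's main theorem is the case $f=1_{S(n)}$.

**Corollary 2.**

(a) *Every non-empty $A\subseteq S(n)$ satisfies $|A|^{-1/p'}\le\|\lambda_A\|_{p\to p}\le C_p|A|^{-1/p'}$.*

(b) *If $f$ is supported in a union of $k$ spheres, then $\|\lambda(f)\|_{p\to p}\le C_pk^{1/p'}\|f\|_p$. In particular, Nica's conjecture holds.*

(c) *There is $c>0$ such that $|AX|\ge c|A||X|/k$ whenever $A$ lies in a union of $k$ spheres and $X$ is finite.*

*If $\Gamma$ is infinite, the dependence on $k$ in* (b) *and* (c) *is optimal, already for balls.*

For comparison with (c), rapid decay gives $|AX|\ge c|A||X|/(n+1)^2$ for $A\subseteq S(n)$; see [Sa, §4].

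*Proof.* Part (a) is the case $f=1_A$. Part (b) follows from the triangle and Hölder inequalities. For (c), fix any $p\in(1,2)$ and rearrange
$$|A||X|\le |AX|^{1/p'}\|1_A*1_X\|_p\le C_p\,(k|AX|)^{1/p'}(|A||X|)^{1/p}.$$
For optimality, take $\gamma$ of infinite order and $A=\{1,\gamma,\dots,\gamma^{k-1}\}\subseteq B(k|\gamma|)$. Testing on long intervals in $\langle\gamma\rangle$ gives $\|\lambda(1_A)\|_{p\to p}=k=k^{1/p'}\|1_A\|_p$ and $\inf_X|AX|/|X|=1$. ∎

### Method

Section 3 uses a separator lemma for geodesics to replace convolution in $\Gamma$ by concatenation of words. This step alone proves Nica's conjecture.

For spheres, the same step followed by direct counting would lose a power of $\log n$. We remove that loss with an almost-orthogonality lemma, proved by an iterated $TT^*$ argument (Section 4). Sections 5 and 6 verify its hypotheses, and Section 7 completes the proof.

The separator lemma is related to the results of Chepoi, Dragan and Vaxès [CDV] on balls that intercept many geodesics. Splitting by mass to exploit a strict inequality of exponents is in the spirit of Christ and Kiselev [CK]. Lemma 8 uses the Rademacher–Menshov decomposition.

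## 2. Conventions

The letter $C$ denotes constants depending only on $(\Gamma,\mathcal A)$, and $C_p$ may also depend on $p$. Both may change from line to line. In proving norm inequalities we may assume that all functions are non-negative and finitely supported.

**Hyperbolicity.** Let $d(a,b)=|a^{-1}b|$, let $(a|b)_m=\frac12(d(a,m)+d(b,m)-d(a,b))$, and write $(a|b)=(a|b)_1$. Fix an integer $\delta\ge1$ such that
$$(a|c)_m\ge\min\{(a|b)_m,(b|c)_m\}-\delta$$
for all $a,b,c,m$. Put $R=5\delta+2$. We use three standard consequences.

- **(H1)** If $(a|b)$ and $(b|c)$ differ by more than $\delta$, then $(a|c)$ is within $\delta$ of the smaller one.
- **(H2)** If $k\le(a|b)$, the vertices at distance $k$ from $1$ on geodesics $[1,a]$ and $[1,b]$ are at most $4\delta$ apart.
- **(H3)** Every geodesic $[a,b]$ has a vertex within $(a|b)_m+2\delta+1$ of $m$.

For (H3), choose $c\in[a,b]$ with $|(a|c)_m-(c|b)_m|\le1$, and use $(a|c)_m+(c|b)_m=(a|b)_m+d(m,c)$.

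**Words.** Let $\mathcal A^*$ be the set of all words over $\mathcal A$. Write $x\preceq z$ if $x$ is a prefix of $z$. Order $\mathcal A$, and identify each element of $\Gamma$ with its *normal form*, the lexicographically least geodesic word representing it. Subwords of normal forms are normal forms.

For functions on $\mathcal A^*$ define
$$(f\odot g)(z)=\sum_{z=xy\text{ as words}}f(x)g(y).$$
For a word $t$, write $t\odot g=1_{\{t\}}\odot g$. The map $g\mapsto t\odot g$ is an isometry of each $\ell^p$, including $\ell^2$. If $f$ is supported on words of length at most $k$, the sum above has at most $k+1$ non-zero terms. Hölder's inequality then gives
$$\|f\odot g\|_p\le(k+1)^{1/p'}\|f\|_p\|g\|_p. \tag{1}$$

We need two classical facts. The first is the Fine–Wilf theorem [FW]: a word of length at least $e+e'$ with periods $e$ and $e'$ has period $\gcd(e,e')$. The second is that a *primitive* word $\tau$ (one that is not a proper power) occurs in $\tau^k$ only at offsets divisible by $|\tau|$.

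## 3. From convolution to concatenation

**Lemma 3.** *Let $\nu$ be a probability measure on $\Gamma$, let $n\ge0$, and let $0<\varepsilon<1$. There are a set $M\subseteq B(n+R)$ and a family $\mathcal W$ of subsets of $\Gamma$ such that:*

- *$|M|,|\mathcal W|\le C/\varepsilon$, and $\nu(W)\le\varepsilon$ for all $W\in\mathcal W$;*
- *if $(a|b)\le n$, then either some $W\in\mathcal W$ contains both $a$ and $b$, or every geodesic $[a,b]$ meets $M$.*

*Proof.* Put $O(m)=\{a:(a|m)\ge|m|-\delta\}$, so that $O(1)=\Gamma$. Start with $X_1=\Gamma$. While $\nu(X_i)>\varepsilon$, choose $m_i\in B(n)$ of maximal length subject to $\nu(O(m_i)\cap X_i)>\varepsilon$, and set $X_{i+1}=X_i\setminus O(m_i)$. The process stops after fewer than $1/\varepsilon$ steps, with a set $X_*$ of measure at most $\varepsilon$.

Let $M$ be the union of the balls of radius $R$ about the $m_i$. Let $\mathcal W$ consist of $X_*$ and all the sets
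$$O(m')\cap X_i\qquad\text{with } m'\in B(n),\quad |m'|=|m_i|+1,\quad d(m',m_i)\le4\delta+1.$$
These have measure at most $\varepsilon$ by maximality of $|m_i|$. This gives the first assertion.

Suppose $(a|b)\le n$, and $a,b$ are not both in $X_*$. Let $i$ be the last index with $a,b\in X_i$. By symmetry we may assume $a\in O(m_i)$.

If $(a|b)\ge|m_i|+1$, let $m'$ be the vertex of $[1,a]$ with $|m'|=|m_i|+1\le n$. Then $a,b\in O(m')$. Also $(m'|m_i)\ge|m_i|-2\delta$, so $d(m',m_i)\le4\delta+1$. Hence $a$ and $b$ lie in a common member of $\mathcal W$.

If $(a|b)<|m_i|+1$, then
$$(b|m_i)\ge\min\{(a|b),|m_i|-\delta\}-\delta\ge(a|b)-2\delta-1.$$
Therefore
$$(a|b)_{m_i}=|m_i|-(a|m_i)-(b|m_i)+(a|b)\le3\delta+1.$$
By (H3), every geodesic $[a,b]$ meets $M$. ∎

**Proposition 4.** *Let $S\subseteq B(n)$. Suppose that*
$$\|f\odot g\|_p\le\Lambda\|f\|_p\|g\|_p$$
*for all $g$, whenever $f$ is supported on the normal forms of a translate $Sm$ with $|m|\le n+R$. Then $\|\lambda(f)\|_{p\to p}\le C_p\Lambda\|f\|_p$ for all $f$ supported in $S$.*

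*Proof.* Let $\mathcal K$ be the least constant such that $\|f*g\|_p\le\mathcal K\|f\|_p\|g\|_p$ for all $g$ and all $f$ supported in $S$. It is finite because $S$ is finite. Take such $f,g\ge0$ of norm one, and apply Lemma 3 to
$$\nu(a)=\tfrac12\big(f(a^{-1})^p+g(a)^p\big).$$

For $x\in S$ and $y\in\Gamma$, consider the geodesic from $x^{-1}$ to $y$ labelled by the normal form of the group element $xy$. If it passes through $m$, that normal form is the concatenation of the normal forms of $xm$ and $m^{-1}y$. So the contribution of all such pairs $(x,y)$ to $f*g$ is pointwise at most $f_m\odot g_m$. Here $f_m(w)=f(wm^{-1})$ and $g_m(w)=g(mw)$ for $w\in\Gamma$, and both functions vanish on all other words.

Since $(x^{-1}|y)\le n$, Lemma 3 gives
$$f*g\le\sum_{m\in M}f_m\odot g_m+\sum_{W\in\mathcal W}(f1_{W^{-1}})*(g1_W).$$
Both factors in each term of the last sum have norm at most $(2\varepsilon)^{1/p}$. Taking norms and then the supremum over $f,g$, we get
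$$\mathcal K\le C\varepsilon^{-1}\Lambda+C\varepsilon^{2/p-1}\mathcal K.$$
As $p<2$, we can choose $\varepsilon$ with $C\varepsilon^{2/p-1}\le\frac12$. ∎

For $S=B(n)$, inequality (1) allows $\Lambda=(2n+R+1)^{1/p'}$. This already proves Nica's conjecture. The rest of the paper shows that for $S=S(n)$ we can take $\Lambda=C_p$.

## 4. An almost-orthogonality lemma

Call a finite family $(v_\xi)$ of non-negative vectors in an $\ell^2$ space *$Q$-Bessel* if
$$\Big\|\sum_\xi a_\xi v_\xi\Big\|_2^2\le Q\sum_\xi a_\xi^2\qquad\text{for all }a_\xi\ge0.$$
By duality, this implies $\sum_\xi\langle v_\xi,g\rangle^2\le Q$ for every unit vector $g\ge0$. If $\|v_\xi\|_2\le1$ for all $\xi$ and each point lies in at most $Q$ of the supports, the family is $Q$-Bessel by Cauchy–Schwarz.

The next lemma concerns the following data:

- constants $Q,K\ge1$ and $\Delta>0$;
- a unit vector $g\ge0$ and a finite family $(v_\xi)_{\xi\in I}$ of non-negative vectors, with $\kappa(\xi)=\langle v_\xi,g\rangle$;
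- for each $\xi\in I$, a *level* $i_\xi\in\mathbb Z$, a *length* $\ell_\xi\ge\Delta$ and a *shift* $s_\xi\in\mathbb R$;
- subsets $I_0,I_1,\ldots$ of $I$, with $|s_\xi|\le\Delta$ on $I_0$.

Write $\xi\prec_r\eta$ if $\xi,\eta\in I_r$, $\ i_\eta\ge i_\xi+r+6$, and $\langle v_\xi,v_\eta\rangle\ne0$.

**Lemma 5.** *Assume the following for all $r\ge0$.*

(i) *The vectors of any one level form a $Q$-Bessel family.*

(ii) *For each $\eta$ and $L>0$, at most $K$ elements $\xi\prec_r\eta$ have $L\le\ell_\xi<2L$.*

(iii) *To each pair $\xi\prec_r\eta$ is assigned an element $\xi\backslash\eta\in I_{r+1}$ with*
$$\langle v_\xi,v_\eta\rangle\le\kappa(\xi\backslash\eta),\qquad|s_{\xi\backslash\eta}-s_\eta-\ell_\xi|\le\Delta .$$
*For fixed $r$ and $\xi$, the map $\eta\mapsto\xi\backslash\eta$ is at most $K$-to-one.*

*Then $(v_\xi)_{\xi\in I_0}$ is $C_KQ$-Bessel, where $C_K$ depends only on $K$.*

*Proof.* Call a finite set $\Sigma\subset[\Delta,\infty)$ *sparse* if it has at most $K$ points in each interval $[L,2L)$.

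*Step 1: counting sums.* Let $\Sigma_1,\dots,\Sigma_k$ be sparse. We claim that at most $N_k=(4Kk^2)^k$ tuples in $\Sigma_1\times\dots\times\Sigma_k$ have their sum in a given interval $[X-2(k+1)\Delta,X]$.

The largest entry $\ell$ of such a tuple satisfies
$$\ell\le X\le k\ell+2(k+1)\Delta\le5k\ell.$$
There are at most $k$ choices for its position, and at most $K(1+\log_25k)\le4Kk$ choices for its value. Subtract it from $X$ and repeat with the remaining entries, for which the same bounds hold. This proves the claim.

*Step 2: a sequence of Bessel constants.* For sparse $\Sigma_1,\dots,\Sigma_r$ put
$$T(\Sigma_1,\dots,\Sigma_r)=\{\xi\in I_r:\operatorname{dist}(s_\xi,\Sigma_1+\dots+\Sigma_r)\le(r+1)\Delta\}.$$
For $r=0$ the sumset is $\{0\}$, and this set is $I_0$. Let $\Phi_r$ be the least number such that all these sets, for the given $r$, index $\Phi_r$-Bessel families. We have $\Phi_r\le\sum_{\xi\in I}\|v_\xi\|_2^2$, so the sequence $(\Phi_r)$ is bounded. We will show that
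$$\Phi_r\le(2r+11)Q+2K\sqrt{N_{r+1}\Phi_{r+1}}. \tag{2}$$

*Step 3: proof of (2).* Fix $\vec\Sigma=(\Sigma_1,\dots,\Sigma_r)$. Take $a\ge0$ supported in $T(\vec\Sigma)$ with $\sum a_\xi^2=1$, and expand $\|\sum a_\xi v_\xi\|_2^2$. By (i), the pairs whose levels differ by at most $r+5$ contribute at most $(2r+11)Q$. By (iii), the other pairs contribute at most $2Z$, where
$$Z=\sum_{\xi\prec_r\eta}a_\xi a_\eta\,\kappa(\xi\backslash\eta).$$

The set $\Sigma(\eta)=\{\ell_\xi:\xi\prec_r\eta\}$ is sparse by (ii). For each length $\ell$ that occurs, put
$$\alpha_\ell=\sum_{\xi:\ \ell_\xi=\ell}a_\xi^2,\qquad \omega_\ell=\sum_{\eta:\ \ell\in\Sigma(\eta)}a_\eta^2,\qquad\gamma_\ell=\sum_{\zeta\in T(\vec\Sigma,\{\ell\})}\kappa(\zeta)^2 .$$

Consider the pairs $\xi\prec_r\eta$ in $T(\vec\Sigma)$ with $\ell_\xi=\ell$. For these, $\xi\backslash\eta\in T(\vec\Sigma,\{\ell\})$. Summing over these pairs, (ii) and (iii) give respectively
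$$\sum a_\eta^2\le K\omega_\ell,\qquad \sum a_\xi^2\kappa(\xi\backslash\eta)^2\le K\alpha_\ell\gamma_\ell.$$
Two applications of Cauchy–Schwarz now yield
$$Z\le K\sum_\ell\sqrt{\alpha_\ell\omega_\ell\gamma_\ell}\le K\Big(\sum_\ell\omega_\ell\gamma_\ell\Big)^{1/2}=K\Big(\sum_\eta a_\eta^2\sum_{\ell\in\Sigma(\eta)}\gamma_\ell\Big)^{1/2}.$$

By Step 1, a given $\zeta$ lies in $T(\vec\Sigma,\{\ell\})$ for at most $N_{r+1}$ values $\ell\in\Sigma(\eta)$. Hence
$$\sum_{\ell\in\Sigma(\eta)}\gamma_\ell\le N_{r+1}\sum_{\zeta\in T(\vec\Sigma,\Sigma(\eta))}\kappa(\zeta)^2\le N_{r+1}\Phi_{r+1}.$$
This proves (2).

*Step 4: iteration.* Put $\Psi_r=\max\{1,\Phi_r/Q\}$ and $c_r=2r+11+2K\sqrt{N_{r+1}}$. By (2), $\Psi_r\le c_r\sqrt{\Psi_{r+1}}$. Since $(\Psi_r)$ is bounded, iterating gives
$$\log\Psi_0\le\sum_{r\ge0}2^{-r}\log c_r.$$
The series converges because $\log c_r=O_K(r\log r)$ as $r\to\infty$, and its sum depends only on $K$. ∎

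## 5. Words near a horosphere

Fix $\mu\in\Gamma$. No constant below depends on $\mu$. From now on, juxtaposition means concatenation, except that expressions involving $\mu$ or inverses are evaluated in $\Gamma$. For a normal form $w$ put
$$\beta(w)=|w\mu|-|\mu|=|w|-2(w^{-1}|\mu).$$

Suppose $t$ is obtained from $w$ by deleting the first $s$ letters, and $|t|\ge(w^{-1}|\mu)$. Then $t^{-1}$ lies on a geodesic $[1,w^{-1}]$, so $(w^{-1}|\mu)-\delta\le(t^{-1}|\mu)\le(w^{-1}|\mu)$. Equivalently,
$$0\le\beta(t)+s-\beta(w)\le2\delta. \tag{3}$$

Let $P$ be the finite set of normal forms $w$ with $|\beta(w)|\le R$ and $|w|\ge2R$. For $w\in P$ we have
$$|w|/4\le(w^{-1}|\mu)\le3|w|/4. \tag{4}$$

We use the following terminology.

- The **scale** $D(w)$ of $w\in P$ is the power of two with $4D(w)\le|w|<8D(w)$.
- Let $\pi$ be the least period of the suffix of $w$ of length $D(w)$, so $1\le\pi\le D(w)$. The **root** $\tau(w)$ is the suffix of $w$ of length $\pi$. It is primitive.
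- A **tail** is a pair $\xi=(t,s)$, where $t$ is obtained from some $w\in P$ by deleting the first $s$ letters, with $0\le s\le D(w)$. The pair determines $|w|$ and the last $D(w)$ letters of $w$, so it has a well-defined scale and root. We write $t_\xi,s_\xi,D_\xi,\tau_\xi$ and $\pi_\xi=|\tau_\xi|$.
- A tail is **basic** if $s_\xi\le\pi_\xi/2$.
- Write $t_\xi=u\tau_\xi^k$ with $k\ge1$ maximal. The **stem** of $\xi$ is the pair $(u,\tau_\xi)$.

By (3) and (4), every tail satisfies
$$3D_\xi\le|t_\xi|<8D_\xi,\qquad|s_\xi+\beta(t_\xi)|\le2R. \tag{5}$$

**Lemma 6.**

(a) *For each integer $L\ge1$, the words $t_\xi$ with $D_\xi\ge L$ have at most $C$ distinct suffixes of length $L$.*

(b) *For each word $z$ and each $D$, the tails of scale $D$ with $t_\xi\preceq z$ have at most $C$ distinct stems.*

(c) *The tails with a given stem split into at most $C$ classes, on each of which either $s_\xi+|t_\xi|$ or $s_\xi-|t_\xi|$ is constant.*

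(d) *The roots can be coloured with $C$ colours, and the roots of each colour listed as $\tau_1,\tau_2,\dots$, so that the following holds. If $\tau_\xi=\tau_i$ and $\tau_\eta=\tau_{i+k}$ with $k\ge1$, then $|t_\xi|<2^{4-k}\pi_\eta$.*

*Proof.* (a) Let $\sigma$ be such a suffix. By (4) and (H2), $\sigma^{-1}$ is within $4\delta$ of the vertex at distance $L$ from $1$ on a fixed geodesic $[1,\mu]$. A normal form is determined by the group element it represents, so there are at most $|B(4\delta)|$ possibilities.

(b) Sort the tails by their suffix $\sigma$ of length $D$ and by $\lfloor2|t_\xi|/D\rfloor$. By (a) and (5) this gives at most $C$ groups. In one group the root $\tau$ is fixed, since $\sigma$ determines it.

Let $t\preceq t'$ be two words from one group, with $e=|t'|-|t|>0$. Then $e\le D/2$, and $e$ is a period of $\sigma$. The least period of $\sigma$ is $|\tau|$, so $|\tau|$ divides $e$ by Fine–Wilf. Thus $t'=t\tau^{e/|\tau|}$, and the stems agree.

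(c) Fix the stem $(u,\tau)$, and put $h=2\delta+1$ and $e=h|\tau|>2\delta$. It suffices to treat the words $u\tau^k$ with $k$ in one residue class modulo $h$. Let $t_0$ be the shortest such word that occurs in a tail. Put $t_j=t_0\tau^{hj}$, and let $t_l$ be the longest that occurs. For $j\le l$, the word $t_j$ is a prefix of $t_l$ and hence a normal form.

Put $x_j=t_j^{-1}$. We have $|x_j|=|t_0|+je$, and $x_j^{-1}x_{j+1}=u\tau^{-h}u^{-1}$ does not depend on $j$. So there is a number $c$ with
$$(x_j|x_{j+1})=c+je\qquad(0\le j<l).$$
Since $e>2\delta$, downward induction on $j$ using (H1) gives
$$|(x_j|x_l)-(c+je)|\le\delta\qquad(0\le j<l).$$

Put $c'=(x_l|\mu)$. With at most three exceptions, the indices $j$ satisfy $j<l$ and $|c+je-c'|>2\delta$. For these indices, (H1) shows that $(x_j|\mu)$ is within $2\delta$ of $\min\{c+je,c'\}$. Therefore $\beta(t_j)=|t_j|-2(x_j|\mu)$ is within $4\delta$ of one of the two numbers
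$$-|t_j|+2|t_0|-2c,\qquad |t_j|-2c'.$$
By (5), the integer $s_\xi-|t_\xi|$ takes at most $C$ values in the first case, and $s_\xi+|t_\xi|$ takes at most $C$ values in the second. Also by (5), each exceptional $j$ accounts for at most $4R+1$ tails, which we put in separate classes.

(d) Let $D^+_\tau$ be the largest scale of a tail with root $\tau$. Let $J_\tau$ be the non-empty interval of integers $j$ with $|\tau|\le2^j\le D_\tau^+$.

Suppose $j\in J_\tau$, and take a tail with root $\tau$ and scale $D_\tau^+$. If $D^+_\tau=2^j$, its suffix of length $2^j$ determines $\tau$. Otherwise its suffix of length $2^{j+1}$ has least period $|\tau|$, by Fine–Wilf and primitivity, and so determines $\tau$. By (a), each $j$ therefore lies in $J_\tau$ for at most $C$ roots $\tau$.

Colouring greedily in order of left endpoints, we can use $C$ colours so that intervals of the same colour are disjoint. List the intervals of one colour in increasing order. Then $\min J_{\tau_{i+k}}\ge\max J_{\tau_i}+k$, so $|\tau_{i+k}|>2^{k-1}D^+_{\tau_i}$. Now use $|t_\xi|<8D^+_{\tau_i}$. ∎

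Within one class in (c), distinct tails have shifts $s_\xi$ differing by at least $|\tau|$. So each class contains at most one basic tail. Together with (b), this gives two facts.

- **(B1)** At most $C$ basic tails have a given stem.
- **(B2)** For each word $z$ and each $D$, at most $C$ basic tails of scale $D$ have $t_\xi\preceq z$.

## 6. The ℓ² estimate

We apply Lemma 5 twice: first to tails with a common root, and then across roots.

Given a root $\tau$ and a word $y$, let $k\ge0$ be maximal with $\tau^k\preceq y$, and put $\rho_\tau(y)=(k+1)|\tau|$. Note that $y'\preceq y$ implies $\rho_\tau(y')\le\rho_\tau(y)$.

**Lemma 7.** *Fix a root $\tau$, a number $\Delta>0$ and a unit vector $g\ge0$ in $\ell^2(\mathcal A^*)$. Put $v_\xi=t_\xi\odot g$.*

(a) *If $\rho_\tau\ge\Delta$ on the support of $g$, then the basic tails with root $\tau$ and $D_\xi\le\Delta$ index a $C$-Bessel family.*

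(b) *If $\rho_\tau\le\Delta$ on the support of $g$, then the basic tails with root $\tau$ and $D_\xi\ge\Delta$ index a $C$-Bessel family.*

*Proof of* (a). Fix a word $z$. It suffices to show that $v_\xi(z)\ne0$ for at most $C$ of these tails. Those with $|t_\xi|>\Delta$ have $\Delta/8<D_\xi\le\Delta$, so (B2) bounds their number.

Among the others, let $t$ be the shortest word, and write $z=ty$. Since $\rho_\tau(y)\ge\Delta$ and $|t|\ge|\tau|$, the word $z$ has a prefix $t\tau^k$ of length at least $\Delta$. Any other word $t'$ under consideration thus satisfies $t\preceq t'\preceq t\tau^k$. Both $t$ and $t'$ end with the primitive word $\tau$, so $t'=t\tau^j$ for some $j\ge0$. All these tails therefore have the same stem, and (B1) applies.

*Proof of* (b). The hypothesis forces $\Delta\ge|\tau|$. Consider all tails, basic or not, with root $\tau$ and scale at least $\Delta$. Partition them into *cells* according to their scale, their stem, $\lfloor|t_\xi|/\Delta\rfloor$ and $\lfloor s_\xi/\Delta\rfloor$.

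In each cell choose a *leader*, a tail maximizing $\kappa(\xi)=\langle v_\xi,g\rangle$. Let $I$ consist of the leaders and the basic tails. By (B1), each cell contains at most $C$ elements of $I$. We claim:

> **(∗)** For each word $z$ and each $D$, at most $C$ elements $\xi\in I$ of scale $D$ admit a factorization $z=t_\xi y$ with $\rho_\tau(y)\le\Delta$.

By Lemma 6(b) we may fix the stem. If $t$ and $t\tau^j$ both admit such a factorization, and $z=ty$, then $\tau^j\preceq y$, so $j|\tau|<\Delta$. Hence the lengths $|t_\xi|$ lie in an interval of length $\Delta$. By Lemma 6(c), the shifts lie in at most $C$ such intervals. So only $C$ cells are involved, which proves (∗).

We apply Lemma 5 with $i_\xi=\log_2D_\xi$ and $\ell_\xi=|t_\xi|$. Let $I_0$ be the set of basic tails in $I$. For $r\ge1$ put
$$I_r=\{\xi\in I:s_\xi\le(1-2^{-r-1})D_\xi\}.$$
Elements of $I_0$ satisfy this inequality with $r=0$, and they also satisfy $s_\xi\le\Delta$.

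*Condition (i)* follows from (∗), with $Q=C$.

*Condition (ii).* Let $\xi\prec_r\eta$. Then $|t_\xi|<|t_\eta|$, and $t_\xi y=t_\eta y'$ for some $y,y'$ in the support of $g$. So $t_\eta=t_\xi t'$ with $t'\preceq y$, and hence $\rho_\tau(t')\le\Delta$. Apply (∗) with $z=t_\eta$. By (5), lengths in $[L,2L)$ occur at no more than three scales, so (ii) holds.

*Condition (iii).* With the same notation, put $\eta'=(t',s_\eta+\ell_\xi)$. Since $\ell_\xi+\Delta\le9D_\xi\le2^{-r-2}D_\eta$, we have
$$s_\eta+\ell_\xi+\Delta\le(1-2^{-r-2})D_\eta .$$
Thus $\eta'$ is a tail, obtained from the same word of $P$ as $\eta$, and the leader of its cell lies in $I_{r+1}$. Let $\xi\backslash\eta$ be this leader. Its shift is within $\Delta$ of $s_\eta+\ell_\xi$, and
$$\langle v_\xi,v_\eta\rangle=\langle g,t'\odot g\rangle=\kappa(\eta')\le\kappa(\xi\backslash\eta).$$

Suppose $\xi\backslash\eta_1=\xi\backslash\eta_2$. Then $\eta_1$ and $\eta_2$ have the same scale. Their words differ by appending a power of $\tau$, so they have the same stem. Their lengths differ by less than $\Delta$, and so do their shifts. Hence each fibre of $\eta\mapsto\xi\backslash\eta$ meets at most nine cells, and so has at most $C$ elements.

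Lemma 5 now gives (b). ∎

A *restriction* of $g$ means the product of $g$ with an indicator function.

**Lemma 8.** *Let $g\ge0$ be a finitely supported unit vector in $\ell^2(\mathcal A^*)$, let $q\ge1$ be an integer, and let $\tau$ be a root. There are restrictions $g_{\tau,D}$ of $g$, one for each scale $D$, such that $\|g-g_{\tau,D}\|_2^2\le2^{-q}$ and the family*
$$\big(t_\xi\odot g_{\tau,D_\xi}\big)_{\xi\text{ basic with root }\tau}$$
*is $Cq^2$-Bessel.*

*Proof.* For an open interval $J\subseteq(0,\infty)$, let $g_J$ be the restriction of $g$ to $\{\rho_\tau\in J\}$. Choose a median $\Delta_J\in J$, so that both components $J'$ of $J\setminus\{\Delta_J\}$ satisfy $\|g_{J'}\|_2^2\le\frac12\|g_J\|_2^2$.

Start with $(0,\infty)$ as generation $0$ and split repeatedly in this way. The intervals of one generation are disjoint, and those of generation $q$ have $\|g_J\|_2^2\le2^{-q}$. Put $g_{\tau,D}=g-g_J$ if $D$ lies in an interval $J$ of generation $q$. Put $g_{\tau,D}=g$ otherwise.

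Suppose $g_{\tau,D}(y)\neq0$. The last interval $J$ containing both $D$ and $\rho_\tau(y)$ has generation less than $q$. For this interval, either $D\le\Delta_J\le\rho_\tau(y)$ or $\rho_\tau(y)\le\Delta_J\le D$. For each $J$, apply Lemma 7 to the restrictions of $g_J$ to $\{\rho_\tau\ge\Delta_J\}$ and $\{\rho_\tau\le\Delta_J\}$, normalized when non-zero. This gives
$$\Big\|\sum_\xi a_\xi\,t_\xi\odot g_{\tau,D_\xi}\Big\|_2\le C\sum_J\Big(\sum_{\xi:\ D_\xi\in J}a_\xi^2\Big)^{1/2}\|g_J\|_2\le Cq\,\|a\|_2 .$$
Here $J$ runs over generations $0,\dots,q-1$, and the last step is Cauchy–Schwarz within each generation. ∎

**Proposition 9.** *Let $g\ge0$ be a finitely supported unit vector in $\ell^2(\mathcal A^*)$, and let $q\ge1$ be an integer. There are restrictions $g_w$ of $g$, for $w\in P$, such that $\|g-g_w\|_2^2\le2^{-q}$ and $(w\odot g_w)_{w\in P}$ is $Cq^2$-Bessel.*

*Proof.* Apply Lemma 8 to every root, and put $g_w=g_{\tau(w),D(w)}$. By the triangle inequality, it suffices to treat the words whose roots $\tau_1,\tau_2,\dots$ have one colour in Lemma 6(d).

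Let $I$ be the set of basic tails with these roots. We apply Lemma 5 with $\Delta=1$, with $i_\xi=i$ when $\tau_\xi=\tau_i$, and with
$$v_\xi=t_\xi\odot g_{\tau_\xi,D_\xi},\qquad\ell_\xi=|t_\xi|,\qquad I_r=\{\xi\in I:s_\xi\le(1-2^{-r})\pi_\xi/2\}.$$
The set $I_0$ consists of the tails $(w,0)$. Condition (i) holds with $Q=Cq^2$ by Lemma 8.

Let $\xi\prec_r\eta$. Lemma 6(d) gives $\ell_\xi<2^{-r-2}\pi_\eta$. The supports of $v_\xi$ and $v_\eta$ meet, so $t_\eta=t_\xi t'$ for some word $t'$. Condition (ii) therefore follows from (B2) and (5).

For (iii), note that
$$s_\eta+\ell_\xi\le(1-2^{-r-1})\pi_\eta/2.$$
So $\xi\backslash\eta:=(t',s_\eta+\ell_\xi)$ is a tail in $I_{r+1}$ with the same root and scale as $\eta$. The map $\eta\mapsto\xi\backslash\eta$ is injective, and
$$\langle v_\xi,v_\eta\rangle=\langle g_{\tau_\xi,D_\xi},v_{\xi\backslash\eta}\rangle\le\langle g,v_{\xi\backslash\eta}\rangle=\kappa(\xi\backslash\eta).$$
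Thus Lemma 5 applies with $K=C$, and the proposition follows. ∎

## 7. Proof of Theorem 1

**Proposition 10.** *If $f$ is supported on normal forms $w$ with $|\beta(w)|\le R$, then $\|f\odot g\|_p\le C_p\|f\|_p\|g\|_p$ for all $g$.*

*Proof.* Words of length less than $2R$ are handled by (1), so assume $f$ is supported in $P$. Take finitely supported $f,g,h\ge0$ with $\|f\|_p=\|g\|_p=\|h\|_{p'}=1$. By duality, we must bound $\sum_{x,y}f(x)g(y)h(xy)$.

Put $F=f^p$, $G=g^p$ and $H=h^{p'}$. These are probability measures. For each $q\ge1$, apply Proposition 9 to the unit vector $\sqrt G$. Let $E_q$ be the set of pairs $(x,y)$ with $x\in P$ and $y$ in the support of the restriction $(\sqrt G)_x$. Put $E_0=\emptyset$. Then
$$(F\otimes G)(E_q^c)\le2^{-q}\qquad(q\ge0),$$
and, for $q\ge1$,
$$\sum_{(x,y)\in E_q}\sqrt{F(x)G(y)H(xy)}=\Big\langle\sum_{x\in P}\sqrt{F(x)}\;x\odot(\sqrt G)_x,\ \sqrt H\Big\rangle\le Cq .$$

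By the first bound, every pair with $F(x)G(y)>0$ lies in $E_q$ for large $q$. Hence it lies in some $E_q\setminus E_{q-1}$.

With $\theta=2/p'\in(0,1)$, we have
$$f(x)g(y)h(xy)=\big(F(x)G(y)\big)^{1-\theta}\Big(\sqrt{F(x)G(y)H(xy)}\Big)^{\theta}.$$
Hölder's inequality on each set $E_q\setminus E_{q-1}$ gives
$$\sum_{x,y}f(x)g(y)h(xy)\le\sum_{q\ge1}2^{-(q-1)(1-\theta)}(Cq)^\theta\le C_p. \qquad ∎$$

*Proof of Theorem 1.* The lower bound follows from $f*1_{\{1\}}=f$. For the upper bound, we verify the hypothesis of Proposition 4 for $S=S(n)$, with $\Lambda=C_p$.

Let $|m|\le n+R$, and let $f$ be supported on the normal forms of the translate $S(n)m$. Take $\mu=m^{-1}$. On the support of $f$, the function $\beta$ has the constant value $N=n-|m|\ge-R$. If $N\le0$, Proposition 10 applies directly.

Suppose $N>0$. Every $w$ in the support of $f$ satisfies $|w|-N=2(w^{-1}|\mu)\ge0$. Write $w=xt$ with $|x|=N$. Then $|t|\ge(w^{-1}|\mu)$, so (3) gives $0\le\beta(t)\le2\delta\le R$. Hence
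$$f=\sum_{|x|=N}x\odot f_x,$$
where each $f_x$ satisfies the hypothesis of Proposition 10. The functions $x\odot(f_x\odot g)$ have disjoint supports, because the words $x$ are distinct and have the same length. Therefore
$$\|f\odot g\|_p^p=\sum_x\|f_x\odot g\|_p^p\le C_p^p\sum_x\|f_x\|_p^p\,\|g\|_p^p=C_p^p\,\|f\|_p^p\,\|g\|_p^p .$$
Proposition 4 completes the proof. ∎
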